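# Exact Laws of Spin Splitting in Quantum Wires with Broken Axial Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically which subbands of a quantum wire are spin split by an $N$-lobed perturbation of its axially symmetric confinement, and by how much. Symmetry is known to permit splitting only if $N$ is odd and the total angular momentum $j$ is an odd multiple of $N/2$. We prove the converse for all odd $N$ and all such subbands, for non-electromagnetic and electromagnetic perturbations alike. Apart from isolated wave numbers, the splitting is of exact order $A^{2|j|/N}$ in the amplitude $A$. At finite amplitude, all these splittings tend to one explicit value as the wave number grows. For an electromagnetic perturbation with $N\ge3$, this value vanishes above $A=4/(N^2-4)$. We also obtain laws of both kinds for non-parabolic wires, and closed forms for the leading Rashba coefficients.

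## I. INTRODUCTION

Zero-field spin splitting of confined electrons underlies many proposals for spin-controlled transport [1]. Bochevarov and Ilyenko [2] showed that in a quantum wire it can arise from the shape of the confinement. They added an $N$-lobed term to a parabolic potential and diagonalized the Pauli Hamiltonian in a basis of 60 functions. For a non-electromagnetic perturbation, which does not enter the spin-orbit (SO) term, they found splitting of some low levels at $N=1,3,5,7$. For an electromagnetic one they reported splitting of all levels at both even and odd $N$.

The degeneracies that symmetry enforces are now well understood, from work on zinc-blende wires [3] and on double line groups [4]. Splittings have been computed for threefold symmetry, for example from the Dresselhaus term [5] and in triangular shells [6]. Ehrenfest's theorem is also known to suppress the splitting produced by the confining field itself [7]. Symmetry, however, gives only a necessary condition, and a computation reaches only finitely many levels. We know of no proof that all the permitted levels split.

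In this paper we give such a proof and find the size of the effect. Theorem 1 gives the exact order of every permitted splitting in the model of Ref. [2], and its corollary fixes the multiplicities of the whole spectrum. Theorem 2 is non-perturbative: at large wave number all permitted doublets have the same splitting, for a wide class of potentials. Theorem 3 gives the exact order of the Rashba coefficient for general radial profiles. These results explain the level pattern found in Ref. [2] in the non-electromagnetic case and correct its conclusion in the electromagnetic one.

We borrow several ideas. The round wire is a variant of the Jahn–Teller problem of Ref. [8], whose threefold warping was studied in Ref. [9]. The counting of orders is that used for the gaps of Hill's equation [10]. The localization method comes from Ref. [11].

## II. AXIALLY SYMMETRIC CONFINING POTENTIAL

We set $\hbar$, the effective mass and the confinement frequency $\omega$ equal to one. At longitudinal wave number $k$, with the constant $k^2/2$ omitted, the Pauli Hamiltonian is

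$$H=\tfrac12\mathbf p^2+V+\tfrac{\lambda}{2}\nabla^2U+\lambda\sigma_zL_U+\kappa(\sigma_x\partial_yU-\sigma_y\partial_xU),\tag{2.1}$$

where $L_U=(\partial_xU)p_y-(\partial_yU)p_x$ and $\kappa=\lambda k$. Here $V(x,y)$ is the confining potential, $U$ is its electrostatic part, and $0<\lambda<1$ is the SO constant. Theorems 1–3 do not depend on the coefficient of the Darwin term $\nabla^2U$. The model of Ref. [2] is

$$V=\tfrac12\rho^2+Aw,\qquad U=\tfrac12\rho^2+\eta Aw,\qquad w=\tfrac12\rho^2\cos^2\frac{N\theta}{2},\tag{2.2}$$

with $N\ge1$ and $A\ge0$. The perturbation is non-electromagnetic for $\eta=0$ and electromagnetic for $\eta=1$.

Put $F(\theta)=|\nabla U|^2/2V$ and $F_*=\max F$. We call $A$ admissible if $\lambda^2F_*<1$. The admissible amplitudes form an interval starting at zero, which is unbounded for $\eta=0$. The Schwarz inequality gives

$$|\langle\lambda\sigma_zL_U\rangle|\le\lambda\sqrt{F_*}\,\langle\tfrac12\mathbf p^2+V\rangle .\tag{2.3}$$

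For admissible $A$, therefore, $H$ is bounded below, has discrete spectrum, and has a fixed form domain. By the Rellich–Kato theorem [12], its eigenvalues and eigenvectors in any symmetry sector can be arranged into branches analytic in $A$ at fixed $\kappa$, or in $\kappa$ at fixed $A$. On a compact parameter interval only finitely many branches enter a bounded energy window.

Let $A=0$. Then $J=L+\sigma_z/2$, with $L=-i\partial_\theta$, is conserved. For half-integer $j$ write $\Psi=(2\pi\rho)^{-1/2}e^{i(j-\sigma_z/2)\theta}f(\rho)$ and $\xi=\rho-\kappa$. Up to the constant $(\lambda-\kappa^2)/2$, the Hamiltonian acts on $f$ as

$$H_j=\tfrac12(-\partial_\xi^2+\xi^2)+\kappa\rho(1-\sigma_y)+\lambda j\sigma_z+\frac{j^2-j\sigma_z}{2\rho^2}.\tag{2.4}$$

Note that $H_{-j}=\sigma_yH_j\sigma_y$. Let $e_+$ be a unit spinor with $\sigma_ye_+=e_+$, let $e_-=\sigma_ze_+$, and let $\phi_\nu$ be the Hermite functions.

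**Lemma.** *For $\kappa>0$ the eigenvalues $E_{j0}<E_{j1}<\dots$ of $H_j$ are simple. They and the eigenvectors $f_{j\nu}$ are analytic on $\kappa\ge0$. As $\kappa\to\infty$,*

$$E_{j\nu}=\nu+\tfrac12+\frac{(1-\lambda^2)j^2}{2\kappa^2}+O(\kappa^{-3}),\tag{2.5}$$

*and $f_{j\nu}\to\phi_\nu(\xi)e_+$ in norm, up to a phase.*

*Proof.* Take $j>0$. The sector contains one oscillator state from each shell $2n+|l|\ge j-\frac12$. In this basis $H_j$ is tridiagonal, as in Ref. [8]. Its off-diagonal elements have moduli $\kappa\sqrt{n+j+1/2}$ and $\kappa\sqrt{n+1}$ alternately. None vanishes, so the eigenvalues are simple and each follows one analytic branch.

For a lower bound we use the localization formula [11]: if $\chi_1^2+\chi_2^2=1$, then

$$\langle\Psi,H\Psi\rangle=\sum_i\Big[\langle\chi_i\Psi,H\chi_i\Psi\rangle-\tfrac12\big\||\nabla\chi_i|\Psi\big\|^2\Big].\tag{2.6}$$

Take radial cutoffs supported in $\rho<\kappa/2$ and $\rho>\kappa/3$, so that the last term is $O(\kappa^{-2})$. In the first region $H_j\ge\kappa^2/8-\lambda j$. In the second, with $\Pi=(1-\sigma_y)/2$, we have $\lambda j\sigma_z\ge-\kappa^2\Pi/3-3\lambda^2j^2/\kappa^2$. Hence there

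$$H_j\ge\tfrac12(-\partial_\xi^2+\xi^2)+\tfrac13\kappa^2\Pi-O(\kappa^{-2}).$$

The min–max principle gives $E_{j\nu}\ge\nu+\frac12-O(\kappa^{-2})$.

Now take the trial function $\phi_\nu[e_+-\lambda j\,e_-/(2\kappa\rho)]$, smoothly cut off to $|\xi|<\kappa/2$. Apply $H_j-E$ to it, where $E$ is the explicit part of (2.5). The $e_+$ component of the result is $O(\kappa^{-3})$, and the $e_-$ component is $O(\kappa^{-2})$. Subtracting the latter, divided by $2\kappa\rho$, from the trial function leaves a total error $O(\kappa^{-3})$. So for each $\nu$ an eigenvalue lies within $O(\kappa^{-3})$ of $E$. The lower bound identifies it as $E_{j\nu}$. The gaps tend to one, so the eigenvectors converge as well. ∎

By (2.5) and analyticity, two levels with different $(|j|,\nu)$ cross at only finitely many $\kappa\ge0$. Each doublet $E_{\pm j,\nu}$ is thus separated from all other levels, except on a set of $\kappa$ with no finite accumulation point.

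## III. PERTURBED AXIALLY SYMMETRIC CONFINING POTENTIAL

We first recall the known selection rule [3–5]. The Hamiltonian commutes with the rotation $D=e^{2\pi iJ/N}$ and the reflection $M\Psi(x,y)=\sigma_y\Psi(x,-y)$. These obey $MDM=D^{-1}$ and $D^N=-1$. Thus $M$ pairs each eigenstate whose $D$ is not real with an orthogonal one of the same energy. The only possible real eigenvalue is $D=-1$, and it requires

$$N\ \text{odd},\qquad 2|j|=qN,\qquad q=1,3,5,\dots\tag{3.1}$$

All other levels stay degenerate, whatever $\eta$ is. The complete lifting of degeneracy reported in Ref. [2] for $\eta=1$ therefore cannot occur.

For odd $N$, let $\mathcal H_\pm$ be the subspaces with $D=-1$ and $M=\pm1$. Let $E_1^\pm\le E_2^\pm\le\dots$ be the eigenvalues in them. Time reversal interchanges the two subspaces, so $E_i^+(k)=E_i^-(-k)$. The splitting of the $i$-th permitted doublet is $\Delta_i=|E_i^+-E_i^-|$, and it suffices to consider $k>0$.

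### A. Order of the splitting

**Theorem 1.** *In the model (2.2), let $\eta=0$ or $1$, let $0<\lambda<1$, and let $j$ satisfy (3.1). For every $\nu$, and all $\kappa>0$ outside a set with no finite accumulation point, the doublet $E_{\pm j,\nu}$ splits by*

$$\Delta=2|C_{j\nu}(\kappa)|\,A^q+O(A^{q+1}),\qquad C_{j\nu}(\kappa)\ne0 .\tag{3.2}$$

*As $\kappa\to\infty$,*

$$|C_{j\nu}|=\frac{\kappa^{4q-2}\,[1+o(1)]}{8\,[4N^2(1-\lambda^2)]^{q-1}\,[(q-1)!]^2}.\tag{3.3}$$

*Proof.* Take $j>0$ and measure energies as in (2.4). Write $H=H^0+AT$ with $T=T_0+T_++T_-$, where $T_0$ conserves $j$ and $T_\pm$ changes it by $\pm N$.

Suppose that the doublet is separated from the other levels. Let $P$ project on it, and put $G(E)=(1-P)(E-H^0)^{-1}$. For small $A$ the perturbed energies are those $E$ for which $E-E_{j\nu}$ is an eigenvalue of

$$\sum_{r\ge1}A^rPT[G(E)T]^{r-1}P .$$

The series converges because $T$ is form-bounded relative to $H^0$. This $2\times2$ matrix commutes with $M$. In the basis $f_{j\nu}$, $f_{-j,\nu}=\sigma_yf_{j\nu}$, it therefore has equal diagonal entries $d(E,A)$ and equal off-diagonal entries $b(E,A)$. Both are analytic and vanish at $A=0$.

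The two energies solve $E=E_{j\nu}+d\pm b$. Passing from $j$ to $-j$ takes at least $q$ factors $T_-$. Subtracting the two equations gives the expansion in (3.2), with

$$C_{j\nu}=\langle f_{-j,\nu},\,T_-G_{q-1}T_-\cdots G_1T_-f_{j\nu}\rangle,\qquad G_r=(E_{j\nu}-H_{j-rN})^{-1}.\tag{3.4}$$

It remains to exclude a cancellation among the intermediate states in (3.4). By the Lemma, $C_{j\nu}$ is meromorphic near every point of $\kappa\ge0$. Once (3.3) is proved, it can therefore have only finitely many zeros there.

The part of $w$ that lowers $j$ is $\rho^2e^{-iN\theta}/8$. In the radial representation,

$$8T_-=\rho^2-\eta\kappa\rho(2\sigma_y+iN\sigma_x)+\eta\lambda N\sigma_z\rho\,\partial_\rho+\text{a constant matrix}.\tag{3.5}$$

In each sector $j'$ put $S=H_{j'}+\lambda|j'|+1$. By (2.4), $S\ge\frac12\mathbf p^2+\frac12\xi^2+1$. Since $\rho=\kappa+\xi$, Eq. (3.5) gives $\|S^{-1/2}T_-S^{-1/2}\|=O(\kappa^2)$. Together with the Lemma it also gives, for suitable phases,

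$$\langle f_{j'-N,\nu},T_-f_{j'\nu}\rangle=\tfrac18(1-2\eta)\kappa^2+o(\kappa^2).$$

Split $G_r$ into its term with radial number $\nu$ and a remainder $G_r'$. Since $j^2-(j-rN)^2=N^2r(q-r)$, the former is the projector on $f_{j-rN,\nu}$ multiplied by

$$\frac{2\kappa^2\,[1+o(1)]}{(1-\lambda^2)N^2r(q-r)} .$$

For large $\kappa$ all other levels of the sector are at distance at least $\frac12$ from $E_{j\nu}$, so $\|S^{1/2}G_r'S^{1/2}\|=O(1)$. Any term of (3.4) containing a remainder is thus $O(\kappa^{4q-4})$. The term without remainders gives (3.3), because $|1-2\eta|=1$. ∎

**Corollary.** *Fix $N$, $\eta$ and $\lambda$, and let $A$ be any admissible amplitude outside a certain countable set. Then every $\Delta_i(k)$ has only isolated zeros. For all but countably many $k$, the levels in $\mathcal H_\pm$ are simple eigenvalues of $H$, and all other levels are exactly double.*

*Proof.* Choose $k_0$ outside the countable union of all the crossing points and exceptional sets above. Consider the analytic branches in $A$ at $k_0$. Branches from different doublets differ at $A=0$. The two branches of a permitted doublet differ by Theorem 1. Distinct analytic functions agree only at isolated points. So, outside a countable set of $A$, only the enforced degeneracies occur at $k_0$. Fix such an $A$ and repeat the argument for the branches in $k$. ∎

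The shell $2n+|l|=n_s$ contains one doublet for each $|j|\le n_s+\frac12$. Splitting of order $A^q$ thus first appears in the shell $(qN-1)/2$, and it occurs once in every higher shell. This accounts for Table 1 of Ref. [2]. The levels listed there for $N=3,5,7$ lie one per shell, starting from the shells $1,2,3$ respectively.

### B. Perturbation of finite amplitude

We now allow general $V$ and $U$ that are invariant under the rotation by $2\pi/N$ and under $y\to-y$, with $N$ odd. Points related by these symmetries are called equivalent.

**Theorem 2.** *(a) Let $V=\frac12\rho^2v(\theta)$ and $U=\frac12\rho^2u(\theta)$, with $u,v$ smooth and positive and $\lambda^2F_*<1$. Suppose that the absolute maxima of $F$ are all equivalent and have $F''<0$. If they lie on mirror axes, then for every $i$*

$$\lim_{k\to\infty}\Delta_i=\Omega\equiv\left[(1-\lambda^2F_*)\,\frac{v\,|F''|}{2F_*}\right]^{1/2},\tag{3.6}$$

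*where $v$ and $F''$ are taken at a maximum. If they lie off the axes, every $\Delta_i$ tends to zero.*

*(b) Let $V$ be any continuous potential tending to $+\infty$ at infinity. Let $U$ be smooth, with $\nabla U$ and $\nabla^2U$ bounded. Suppose that the absolute maxima of the field $\mathcal E=|\nabla U|$ are equivalent, nondegenerate and on mirror axes, and that $\limsup_{\rho\to\infty}\mathcal E<\max\mathcal E$. Then for every $i$*

$$\Delta_i=\big(\kappa\,|\partial_y^2\mathcal E|\big)^{1/2}\,[1+o(1)],\qquad k\to\infty,\tag{3.7}$$

*where the derivative is taken at a maximum, across the axis.*

*Proof of (a).* We show that the low states concentrate in harmonic wells, and that $M$ selects their parity.

Write $\nabla U=\rho g(\theta)\mathbf n$ with $g>0$ and $\mathbf n=(\cos\beta,\sin\beta)$. Put $\mathbf t=(-\sin\beta,\cos\beta)$, $\partial_t=\mathbf t\cdot\nabla$, $\sigma_t=\boldsymbol\sigma\cdot\mathbf t$ and $\sigma_n=\boldsymbol\sigma\cdot\mathbf n$. The last two terms of (2.1) equal $\rho gB$, where $B=-i\lambda\sigma_z\partial_t-\kappa\sigma_t$. We study the form

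$$Q[\Psi]=\langle\Psi,(H+\tfrac12F_*\kappa^2)\Psi\rangle .$$

*Completing the square.* Fix a small $\delta>0$. If $\Psi$ is supported in $\rho<2\delta\kappa$, then (2.3) gives $Q\ge\frac14F_*\kappa^2\|\Psi\|^2$ for large $\kappa$.

Now let $\Psi$ be supported in $\rho>\delta\kappa$. Using $\sigma_t\sigma_z=i\sigma_n$ and integrating by parts, we find

$$\|B\Psi\|^2=\lambda^2\|\partial_t\Psi\|^2+\kappa^2\|\Psi\|^2+\lambda\kappa\langle\operatorname{div}(\mathbf t\,\sigma_n)\rangle .$$

Since $\rho^2g^2=2VF$, it follows that

$$\begin{aligned}Q={}&\tfrac12\|\nabla\Psi\|^2-\tfrac12\lambda^2F_*\|\partial_t\Psi\|^2+\langle V(1-F/F_*)\rangle\\&+\frac{1}{2F_*}\|(\rho g+F_*B)\Psi\|^2+\langle Y\rangle .\end{aligned}\tag{3.8}$$

Here $Y=\frac\lambda2\nabla^2U-\frac12\lambda\kappa F_*\operatorname{div}(\mathbf t\,\sigma_n)$ is a smooth matrix function of $\mathbf r/\kappa$, bounded in this region.

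*Compactness.* Take normalized $\Psi_\kappa\in\mathcal H_\pm$ with $Q$ bounded above as $\kappa\to\infty$. By (2.6), the inner part has norm $O(1/\kappa)$, and discarding it raises $Q$ by at most $o(1)$. For the outer part, (3.8) bounds in turn

- the norm $\|\nabla\Psi\|$;
- the mean of $\rho^2(\theta-\theta_0)^2$, where $\theta_0$ is the nearest maximum of $F$;
- the norm $\|(\rho g-F_*\kappa\sigma_t)\Psi\|$.

Hence the component with $\sigma_t=-1$ has norm $O(1/\kappa)$. Moreover, the mean square distance from the nearest well, $\theta=\theta_0$, $\rho=F_*\kappa/g(\theta_0)$, is bounded.

All wells contribute equally by symmetry, so we keep one and normalize accordingly. Centre Cartesian coordinates on it, with $\xi$ radial and $y$ azimuthal. By Rellich's compactness criterion, a subsequence converges in norm to $a(\xi,y)e$, and its gradients converge weakly. Here $e$ is the spinor with $\sigma_t=1$ at the well.

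*Lower bound.* The $\sigma_t=1$ component of $(\rho g+F_*B)\Psi_\kappa$ converges weakly to $(g\xi+g'y)ae$, with $g$ and $g'$ taken at $\theta_0$. The derivative term drops out because $\sigma_ze$ has $\sigma_t=-1$. Weak lower semicontinuity in (3.8) gives $\liminf Q[\Psi_\kappa]\ge Q_\infty[a]$, where

$$Q_\infty[a]=\int\left\{\tfrac12|\nabla a|^2-\tfrac12\lambda^2F_*|\partial_ta|^2+\Big[\frac{v|F''|}{4F_*}y^2+\frac{(g\xi+g'y)^2}{2F_*}+c_0\Big]|a|^2\right\}.\tag{3.9}$$

The constant $c_0=e^\dagger Ye$, taken at the well, is the same for $\mathcal H_+$ and $\mathcal H_-$.

*Upper bound.* For smooth $a$ of compact support take

$$\Psi=\Big(a+\frac{i\lambda}{2\kappa}(\partial_ta)\,\sigma_z\Big)e^{-i\sigma_z\beta/2}e_+ ,$$

and extend it to the other wells by symmetry. Then $(\rho g+F_*B)\Psi=(g\xi+g'y)ae+O(1/\kappa)$, so $Q[\Psi]\to Q_\infty[a]$.

By min–max, these trial functions bound each eigenvalue of $Q$ from above. The lower bound, applied to the span of the first $i$ eigenfunctions, bounds it from below. Thus the ordered eigenvalues of $Q$ in $\mathcal H_\pm$ converge to those of $Q_\infty$ on the envelopes $a$ allowed by symmetry.

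*Parity.* If the wells are off the mirror axes, no condition is imposed on $a$. The two subspaces then have the same limits.

If the wells are on the axes, one of them is on the $x$ axis, since $N$ is odd. There $g'=0$ and $\partial_t=\pm\partial_y$, and $e$ is an eigenvector of $\sigma_y$. The operator $M$ acts on both the limits and the trial functions as $a(\xi,y)\to a(\xi,-y)$, up to a fixed sign. The levels of (3.9) are

$$c_0+\sqrt v\,(n_1+\tfrac12)+\Omega\,(n_2+\tfrac12),$$

with $n_2$ even in one subspace and odd in the other. The second ordered list is the first one shifted by $\Omega$. This proves (3.6).

*Proof of (b).* Let $\mathcal E_*=\max\mathcal E$. For normalized $\Psi$, put

$$Q=\kappa^{-1/2}\langle H+\kappa\mathcal E_*\rangle=\kappa^{-1/2}\Big[\tfrac12\|\nabla\Psi\|^2+\kappa\langle\mathcal E_*-\mathcal E\sigma_t\rangle+\langle V\rangle+O(1+\|\nabla\Psi\|)\Big].$$

Measure distances from a maximum in units of $\kappa^{-1/4}$. If $Q$ is bounded above, then $\|\nabla\Psi\|=O(\kappa^{1/4})$, so the error term tends to zero. The component with $\sigma_t=-1$ also tends to zero. Further, $\mathcal E_*-\mathcal E$ is at least a positive multiple of $\min(\ell^2,1)$, where $\ell$ is the distance from the nearest maximum. This gives compactness as before.

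The potential $V$ is bounded below, and it is bounded near the maxima. It therefore affects neither the lower bound nor the trial functions $a\,e^{-i\sigma_z\beta/2}e_+$. The limiting operator is

$$\tfrac12\big(-\nabla^2+|\partial_x^2\mathcal E|\,\xi^2+|\partial_y^2\mathcal E|\,y^2\big),$$

and the parity argument gives (3.7). ∎

### C. Non-electromagnetic perturbation

For $\eta=0$ we have $F=[1+A\cos^2(N\theta/2)]^{-1}$. Its maxima lie on mirror axes, with $v=F_*=1$ and $|F''|=AN^2/2$. Theorem 2 gives

$$\lim_{k\to\infty}\Delta_i=\frac N2\sqrt{A(1-\lambda^2)} .\tag{3.10}$$

Thus every permitted doublet is split at large $k$ for every $A>0$, with no exceptional amplitudes.

We turn to small $k$. At $k=0$ the Hamiltonian commutes with $\sigma_z$. Its spin-up block is $K=\frac12\mathbf p^2+V+\frac\lambda2\nabla^2U+\lambda L_U$, and its spin-down block is the complex conjugate. Let $\psi$ be a normalized eigenfunction of $K$ with a simple eigenvalue. First-order perturbation theory in $\kappa$ gives

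$$\Delta=2\alpha_Rk+O(k^2),\qquad\alpha_R=\lambda\Big|\int\psi^2\,\partial_+U\,d^2r\Big|,\tag{3.11}$$

where $\partial_+=\partial_x+i\partial_y$. The Rashba coefficient $\alpha_R$ obeys the power law of Theorem 1, even for non-parabolic wires.

**Theorem 3.** *Let $U=\rho^2/2$ and $V=V_0(\rho)+AW(\rho)\cos^2(N\theta/2)$. Here $V_0\ge\rho^2/2$ and $W\ge0$ are continuous, $W\not\equiv0$, and $W=O(1+\rho^2)$. Take any spin-up state of the round wire at $k=0$ whose $j=l+\frac12$ satisfies (3.1). Then*

$$\alpha_R=\lambda|c(\lambda)|\,A^q+O(A^{q+1}),\qquad c(\lambda)\ne0,$$

*for all $\lambda\in(0,1)$ outside a set with no accumulation point in $[0,1)$. In particular, this holds for all sufficiently weak SO coupling.*

*Proof.* Let $h_l$ be the radial part of $\frac12\mathbf p^2+V_0$, and let $h_lR_0=\varepsilon R_0$ with $R_0$ real and normalized. Up to a constant, the eigenvalue of $K$ at $A=0$ is $\varepsilon+\lambda l$. It is simple outside a set of $\lambda$ of the stated kind.

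Put $s=\operatorname{sgn}j$ and $\tau=-s\lambda N$. The component of $\psi$ with angular momentum $l-srN$ is $O(A^{|r|})$. For $r\ge1$ its leading term is $A^rR_r$, where

$$(h_{l-srN}-\varepsilon+r\tau)R_r=-\tfrac14WR_{r-1}.\tag{3.12}$$

Since $\partial_+U=\rho e^{i\theta}$, the angular integral in (3.11) pairs $r$ with $q-r$. The coefficient of $A^q$ is therefore

$$c=\sum_{r=0}^q\int_0^\infty R_rR_{q-r}\,\rho^2d\rho .$$

Equation (3.12) defines $c$ as a meromorphic function on the whole $\tau$ plane. It suffices to show that it is not identically zero, and for this we let $\tau\to+\infty$.

Consider the weights $\varpi=(1+\rho^2)^{p/2}$, $p\ge0$. For any of the radial operators $h$,

$$\operatorname{Re}\langle\varpi^2\phi,h\phi\rangle=\langle\varpi\phi,h\varpi\phi\rangle-\tfrac12\|\varpi'\phi\|^2\ge-\tfrac12p^2\|\varpi\phi\|^2 .$$

Applied first to truncated weights, this shows that $r\tau(h-\varepsilon+r\tau)^{-1}$ is bounded in each weighted norm, uniformly for large $\tau$. It tends strongly to the identity in $L^2$. By the Schwarz inequality it then does so in every weighted norm, on functions for which all these norms are finite. The function $R_0$ decays exponentially, so it is of this kind.

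Induction in (3.12) now gives $(-4\tau)^r\,r!\,R_r\to W^rR_0$ in every weighted norm. Hence

$$(-4\tau)^qc\ \to\ \frac{2^q}{q!}\int_0^\infty W^qR_0^2\,\rho^2d\rho>0 .\qquad∎$$

For $q=1$ the model (2.2) admits a closed form. Multiply $K\psi=E\psi$ by $\partial_+\psi$ and integrate, without complex conjugation. This gives

$$\int\psi^2\partial_+V=2\lambda\int(\partial_+\psi)L_U\psi-\frac\lambda2\int\psi^2\,\partial_+\nabla^2U .\tag{3.13}$$

Take the oscillator state $\psi_0=R(\rho)e^{il\theta}/\sqrt{2\pi}$ with $j=l+\frac12=\pm N/2$. Below, $\langle\rho^p\rangle$ denotes its radial moments, and $\alpha_R=\alpha_1A+O(A^2)$. The correction to $\psi_0$ of first order in $A$ is regular at $\lambda=0$, because $e^{\pm iN\theta}$ changes the parity of the shell.

Only the harmonic $w_j=\rho^2e^{-2ij\theta}/8$ survives the angular integration, and $\int\psi_0^2\,\partial_+w_j=\frac14(j+1)\langle\rho\rangle$. For $\eta=0$ we have $U=V-Aw$, so (3.11) and (3.13) give

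$$\alpha_1=\tfrac14\lambda\,|j+1|\,\langle\rho\rangle+O(\lambda^2).\tag{3.14}$$

### D. Electromagnetic perturbation

For $\eta=1$, put $\zeta=A\cos^2(N\theta/2)\in[0,A]$. Then

$$F=1+\zeta+\frac{N^2\zeta(A-\zeta)}{4(1+\zeta)} .$$

This function of $\zeta$ is strictly concave and increases at $\zeta=0$. Its slope at $\zeta=A$ is $1-N^2A/[4(1+A)]$. If the slope is positive, the maxima lie on mirror axes, and Theorem 2 gives

$$\lim_{k\to\infty}\Delta_i=\frac N2\left\{A\,\big[1-\lambda^2(1+A)\big]\Big[1-\frac{N^2A}{4(1+A)}\Big]\right\}^{1/2}.\tag{3.15}$$

This holds for all admissible $A>0$ if $N=1$. For $N\ge3$ it holds for those below

$$A_c=\frac{4}{N^2-4}.\tag{3.16}$$

For admissible $A>A_c$ there are $2N$ equivalent nondegenerate maxima off the axes, and every $\Delta_i$ tends to zero. The non-electromagnetic perturbation has no such threshold.

The two cases also differ at weak coupling. For $U=V$, the term of (2.1) containing $k$ is built from $\nabla V=[\nabla,\frac12\mathbf p^2+V]$. It therefore vanishes within every eigenspace of $\frac12\mathbf p^2+V$. This is the Ehrenfest cancellation [7]. The shifts of first order in $\lambda$ do not depend on $k$, so $\Delta_i=O(\lambda^2)$ at fixed $k$ and $A$.

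We now find the surviving term for $q=1$. We need the integrals on the right of (3.13) at $\lambda=0$ and to first order in $A$, with $L_U=L+AL_w$. Put $\varepsilon=2n+|l|+1$. The identity $\int\psi\,[K,(x+iy)L]\,\psi=0$ gives, to this order,

$$\int(\partial_+\psi)L\psi=A\int\psi_0^2\,(x+iy)\,(Lw_j)=-\tfrac14Aj\langle\rho^3\rangle .$$

The radial equation gives $\int\rho^2R'^2d\rho=2\varepsilon\langle\rho\rangle-\langle\rho^3\rangle+(\frac12-l^2)\langle\rho^{-1}\rangle$. Therefore

$$\begin{aligned}\int(\partial_+\psi_0)L_w\psi_0&=\tfrac14\int\Big(R'-\frac{lR}{\rho}\Big)(lR+j\rho R')\,\rho\,d\rho\\&=\frac j4\Big[2\varepsilon\langle\rho\rangle-\langle\rho^3\rangle+\Big(\frac{1+j}{2}-j^2\Big)\langle\rho^{-1}\rangle\Big].\end{aligned}$$

Finally, $\int\psi_0^2\,\partial_+\nabla^2w=j(1-j^2)\langle\rho^{-1}\rangle$. Collecting the three terms, we obtain

$$\alpha_1=\tfrac14\lambda^2N\Lambda+O(\lambda^3),\qquad\Lambda=2\langle\rho^3\rangle-2\varepsilon\langle\rho\rangle+\tfrac12(1-j)\langle\rho^{-1}\rangle .\tag{3.17}$$

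The number $\Lambda$ is always positive. For $j\le\frac12$ this follows from $\langle\rho^3\rangle>\langle\rho^2\rangle\langle\rho\rangle=\varepsilon\langle\rho\rangle$. For $l\ge1$, the moment recurrence $3\langle\rho^3\rangle=4\varepsilon\langle\rho\rangle-(l^2-\frac14)\langle\rho^{-1}\rangle$ gives

$$\tfrac32\Lambda=\varepsilon\langle\rho\rangle-(l-\tfrac12)(l+\tfrac54)\langle\rho^{-1}\rangle .$$

This is positive because $\varepsilon\ge l+1$ and $\langle\rho\rangle/\langle\rho^{-1}\rangle\ge\langle\rho^{-1}\rangle^{-2}\ge\langle\rho^{-2}\rangle^{-1}=l$.

As an example, take $N=3$, $n=0$, $l=1$. The leading terms of (3.14) and (3.17) give

$$\Delta=\tfrac{15}{16}\sqrt\pi\,\lambda^{1+\eta}\,kA .$$

The parameters of Table 2 of Ref. [2] correspond to $\hbar\omega=0.66$ eV, $\lambda=6.4\times10^{-6}$ and $k=3.0$. The splitting is then about $2.1\times10^{-5}A$ eV for $\eta=0$ and $1.4\times10^{-10}A$ eV for $\eta=1$. This disagrees with that table, which gives $4.05\times10^{-5}A$ eV in both cases at small $A$.

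The residual splitting (3.17) is a property of the Pauli Hamiltonian. For a Dirac electron in a purely electrostatic potential $V(x,y)$ it is absent, by a standard argument. The Foldy–Wouthuysen rotation [13] for the longitudinal motion commutes with $V$ and with the transverse kinetic term. It maps the problem to the one with $k=0$ and a larger mass, where Kramers' theorem makes every level degenerate. The related spin invariants are discussed in Ref. [14].

## IV. CONCLUSION

We have shown that the symmetry condition (3.1) is sufficient as well as necessary for spin splitting in the $N$-lobed wire. This holds for every subband and both kinds of perturbation, and it fixes the degeneracy of the whole spectrum outside countable sets of parameters. The splitting opens as $A^{2|j|/N}$. At large wave number it approaches a value common to all permitted doublets.

The two kinds of perturbation split the same levels, but by different amounts. The leading Rashba coefficient is linear in the SO constant for a non-electromagnetic perturbation and quadratic for an electromagnetic one. Only the latter has the critical amplitude (3.16).

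We have not located the exceptional parameter values, and Theorem 2 does not cover $A=A_c$. Its limits require $\lambda k\gg1$, which may lie outside the range where (2.1) describes a given material. In Theorems 1 and 3 large parameters serve only as a means of proof, and the conclusions hold at small wave number and weak coupling.
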